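\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\Pt{\mathcal P}
\newcommand{\arr}[1]{\overrightarrow{#1}}

\begin{document}

\title{A Direct Proof that Even Sparse-Yao Graphs are Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bauer and Damian that the Sparse-Yao (Yao-Yao) graph $YY_{6k}$ has stretch factor at most $11.67$ for $k\ge 6$, and at most $4.75$ for $k\ge 8$. The proof is a single induction on distances and uses no auxiliary graph. It applies to $YY_m$ for every even $m\ge 28$, and gives stretch factor $9.5$ for even $m\ge 36$ and $4.72$ for even $m\ge 48$.
\end{abstract}

\section{Introduction}
Let $\Pt$ be a finite planar point set, let $m\ge2$ be an integer, and put $\alpha=2\pi/m$. The rays in directions $0,\alpha,2\alpha,\ldots$ cut the plane around each point into $m$ \emph{cones}, each of which contains its clockwise bounding ray but not its counterclockwise one. In the \emph{Yao graph} $Y_m$~\cite{Yao}, every $a\in\Pt$ sends an edge to a nearest point of $\Pt\setminus\{a\}$ in each of its cones that has one. These points are the \emph{Yao neighbors} of $a$. The \emph{Sparse-Yao graph} $YY_m$ keeps, at every point and in every cone, only one shortest incoming edge of $Y_m$. Ties may be broken in any way in both steps.

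The second step comes from wireless networking~\cite{LWWF}, where a node can serve only a few links: a vertex of $Y_m$ can have arbitrarily large degree, while degrees in $YY_m$ are at most $2m$. The question is whether short paths survive. A graph on $\Pt$ is a \emph{$t$-spanner}, or has \emph{stretch factor} $t$, if any two points $a,b$ are joined by an undirected path of Euclidean length at most $t|ab|$. Table~\ref{tab:known} lists the main results for $YY_m$. The bounds from~\cite{Damian} are quoted from the summary in~\cite{DIW}.

\begin{table}[htpb]
\centering
\small
\begin{tabular}{|l|l|l|}\hline
Number of cones $m$ & Stretch factor of $YY_m$ & Source\\ \hline\hline
$m\le 6$ & unbounded & see~\cite{DIW}\\
$m$ odd & unbounded & \cite{JLZ}\\ \hline
$m=6k$, with $k\ge6$; $k\ge 8$ & $11.67$; $4.75$ & \cite{BD}\\
$m=6k$, with $k=5$; $k\ge 6$ & $16.76$; $7.82$ & \cite{Damian}\\
$m$ even, $m\ge 84$ & $6.03+O(1/m)$ & \cite{LZ}\\ \hline
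$m$ even, with $m\ge 28$; $m\ge36$; $m\ge48$ & $74$; $9.5$; $4.72$ & Thm.~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Spanning properties of Sparse-Yao graphs.}
\label{tab:known}
\end{table}

Bauer and Damian~\cite{BD} gave the first positive result. They start from the theorem that the Theta graph $\Theta_6$ is a $2$-spanner~\cite{BGHI}, and replace each of its edges by a path in $YY_{6k}$, using five geometric lemmas and a four-way case analysis.\footnote{In the arXiv version of~\cite{BD}, one takes $\arr{ab}\in\Theta_6$, the Yao edge $\arr{ab'}$ in the cone of $b$, and its replacement $\arr{a'b'}$. The analysis assumes that $a'$ is outside the $60^\circ$ cone of $a$ containing $b$. This can fail: take $m=36$, $a=(0,0)$, $b=(1,0)$, $b'=(0.98,0.17)$, $a'=(0.95,0.169)$. Nothing below depends on that analysis.} Li and Zhan~\cite{LZ} found a simpler argument, which is the closest to ours. It passes through two auxiliary graphs, the overlapping and the trapezoidal Yao graphs, and needs $m\ge84$. In both papers one builds paths in an auxiliary graph, bounds the individual edges of those paths, and transfers them to $YY_m$ by a separate induction.

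In this paper we prove the bounds of~\cite{BD} by one induction inside $YY_m$, with no appeal to outside results. The induction carries two statements: a bound for all pairs of points, and a better bound for pairs that have a thin empty region alongside them. The same proof covers $m=28$ and the even $m\in[32,82]$ not divisible by $6$, which are listed as open in~\cite{DIW}.

Several ideas are borrowed. That paths are cheap along the side of an empty region is due to Bauer and Damian. Our empty region is a flattened form of the curved trapezoid of Li and Zhan. Their paper also has a bound linear in the two coordinates, a containment lemma like Lem.~\ref{lem:rhombus}, and nearest points in unions of cones. Lem.~\ref{lem:progress} is a version of the standard estimate for Yao graphs; see~\cite{BDD}. What we add is the simultaneous induction and the two rules for choosing the next point, in Steps 2 and 3 below. These rules make the auxiliary graphs unnecessary, and they need an empty region whose height is only $\sin\alpha$ times its width.

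\subsection{Notation and Definitions}
From now on $m\ge 24$ is even. We write $d(a,b)$ for the length of a shortest undirected path from $a$ to $b$ in $YY_m$. A \emph{grid ray} is a ray whose direction is a multiple of $\alpha$. Because $m$ is even, the opposite of a grid ray is a grid ray.

We may assume that no two points of $\Pt$ lie on a common grid ray. Indeed, a small counterclockwise rotation of $\Pt$ achieves this, and it changes neither the distances nor the cone in which one point sees another. Thus it will not matter which bounding ray belongs to a cone, and we may reflect the picture.

For $\arr{ac}\in Y_m$, let $\arr{a'c}$ be the edge that $YY_m$ keeps in the cone with apex $c$ containing $a$. We call it the \emph{replacement} of $\arr{ac}$; possibly $a'=a$. Since $0<|a'c|\le|ac|$ and $\angle aca'<\alpha<\pi/3$, the Law of Cosines gives
\begin{equation}
|aa'|<|ac| .
\label{eq:closer}
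\end{equation}

Let $R$ be a ray with origin $q$, and let $q^*\in R$ be at distance $w>0$ from $q$. An \emph{arch of width $w$ on $R$} consists of the points that lie strictly on one chosen side of the line through $R$, within distance $w\sin\alpha$ of that line, and within distance $w$ of both $q$ and $q^*$ (see Fig.~\ref{fig:arch}). Equivalently, if $z$ is on the chosen side and $qz$ makes angle $\gamma$ with $R$, then $z$ is in the arch when
\[
|qz|\sin\gamma\le w\sin\alpha \quad\text{and}\quad |qz|\le w\min\{1,2\cos\gamma\}.
\]
So the arch grows with $w$, and its points have $\gamma<\pi/2$.

For distinct $p,q\in\Pt$, a grid ray $R$ with origin $q$ \emph{shields} $qp$ if it makes an angle of at most $\pi/2$ with $qp$, and the arch of width $|pq|$ on $R$, on the side away from $p$, contains no point of $\Pt$.

Sec.~\ref{sec:basic} fixes the constants and states three elementary lemmas. Sec.~\ref{sec:main} contains the induction, and Sec.~\ref{sec:proofs} the short proofs of the lemmas.

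\section{Preliminaries}
\label{sec:basic}
Fix an angle $\theta\in[\pi/6,\pi/4]$, to be chosen in Thm.~\ref{thm:main}. Note that $2\alpha\le\theta$ and $\theta+\alpha\le\pi/3$. Define
\[
\kappa=1-2\sin\frac\theta2,\qquad
\mu=\frac{1-\kappa\cos\theta}{\sin\theta},\qquad
f(\varphi)=\kappa\cos\varphi+\mu\sin\varphi .
\]
Thus $f(0)=\kappa\in(0,1)$ and $f(\theta)=1$. The value $f(\varphi)$ will be the cost of a pair shielded at angle $\varphi$, relative to the cost of an arbitrary pair.

\begin{lemma}
\label{lem:f}
We have $\mu\ge1$. On $[0,\theta]$ the function $f$ is increasing and satisfies $f(\varphi)\ge\kappa+2\sin(\varphi/2)$. On $[\theta,\pi/2]$ it satisfies $f(\varphi)\ge1$.
\end{lemma}

Let $\omega$ be the least multiple of $\alpha$ that is at least $\pi/2$. So $\omega=\pi/2$ if $4$ divides $m$, and $\omega=\pi/2+\alpha/2$ otherwise. Put
\[
\psi=\omega+\alpha-\theta\in(\theta,\pi/2),\qquad
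\rho=\frac{\sin\alpha}{\sin(2\theta-2\alpha)} .
\]
The proof needs two numerical conditions:
\begin{equation}
f(-\alpha)>0
\qquad\text{and}\qquad
\cos\psi\ge\kappa+\rho\,\frac{1-\kappa^2}{2}.
\label{eq:cond}
\end{equation}
The next lemma says that a step from $a$ to $c$ makes progress towards $b$ if it is well aimed, or if it is less well aimed but short.

\begin{lemma}
\label{lem:progress}
Assume~\eqref{eq:cond}, and let $0<|ac|\le|ab|$. Suppose that $\angle bac\le\theta$, or that $\angle bac\le\psi$ and $|ac|\le\rho|ab|$. Then $|cb|\le|ab|-\kappa|ac|$.
\end{lemma}

The last lemma compares two opposite sides of a rhombus.

\begin{lemma}
\label{lem:rhombus}
Let $p=(0,0)$, and let $q=(x_q,y_q)$ with $x_q,y_q>0$ and $|pq|=r$. Put $p^*=(r,0)$ and $q^*=(x_q-r,y_q)$. If a point $z$ with $y_z>y_q$ is within distance $r$ of both $p$ and $p^*$, then it is within distance $r$ of both $q$ and $q^*$. \emph{[See Fig.~\ref{fig:arch}.]}
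\end{lemma}

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=1.35]
\fill[gray!30] (5.796,1.553) arc (0:10:6) -- (-0.113,2.595) arc (170:180:6) -- cycle;
\fill[gray!30] (2.151,0) arc (0:10:2.151) -- (0.033,0.374) arc (170:180:2.151) -- cycle;
\draw[dashed] (7,0) -- (0,0) -- (0,1.553);
\draw[dashed] (5.796,1.553) -- (7,1.553);
\draw[->] (5.796,1.553) -- (-1,1.553) node[left] {$R$};
\draw[dotted] (6,0) arc (0:15:6);
\draw (0,0) -- (4.8,0.2);
\draw[very thick] (2.137,-0.246) -- (4.8,0.2);
\fill (0,0) circle (1.3pt) node[below left] {$p$};
\fill (5.796,1.553) circle (1.3pt) node[above right] {$q$};
\fill (4.8,0.2) circle (1.3pt) node[above] {$u$};
\fill (2.137,-0.246) circle (1.3pt) node[below] {$p'$};
\draw (6,0) circle (1.3pt) node[below] {$p^*$};
\draw (-0.204,1.553) circle (1.3pt) node[below left] {$q^*$};
\node at (6.6,0.8) {$S$};
\end{tikzpicture}
\caption{Two empty arches (shaded). The ray $R$ shields $qp$. In Step 3, $u$ is nearest to $p$ in the half-strip $S$, the edge $\protect\arr{p'u}$ replaces $\protect\arr{pu}$, and the positive $x$-axis shields $pp'$.}
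\label{fig:arch}
\end{figure}

\section{$YY_m$ is a Spanner for Even $m\ge28$}
\label{sec:main}

\begin{theorem}
\label{thm:general}
If~\eqref{eq:cond} holds, then $YY_m$ is a $t$-spanner for $t=1/f(-\alpha)$.
\end{theorem}

\begin{proof}
We prove two statements about distinct points $p,q\in\Pt$ together, by induction on $|pq|$.
\begin{itemize}
\item[(A)] $d(p,q)\le t|pq|$.
\item[(B)] If a grid ray shields $qp$ and makes angle $\varphi$ with it, then $d(p,q)\le t f(\varphi)|pq|$.
\end{itemize}
Let $r$ be one of the finitely many distances in $\Pt$, and assume (A) and (B) for all pairs at distance less than $r$. For the smallest $r$ this assumes nothing.

Call an edge $\arr{ac}\in Y_m$ with replacement $\arr{a'c}$ \emph{good} if $a'=a$, or $\angle a'ac\ge\theta$, or some grid ray from $a$ inside the angle $a'ac$ shields $aa'$.

\medskip
\noindent\textbf{Step 1: a good edge $\arr{ac}$ with $|ac|\le r$ satisfies $d(a,c)\le\kappa t|ac|$.}

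If $a'=a$, this holds because $\kappa t\ge1$. Otherwise let $\delta=\angle a'ac$, $\beta=\angle aca'<\alpha$, and $\ell=|a'c|\le|ac|$. Projecting along $ac$ and across it gives
\[
|aa'|\cos\delta=|ac|-\ell\cos\beta,\qquad |aa'|\sin\delta=\ell\sin\beta .
\]
In particular $\delta\le\pi/2$. By~\eqref{eq:closer}, the inductive hypothesis applies to the pair $a,a'$, and it yields $d(a,a')\le tf(\delta)|aa'|$. Indeed, for $\delta\ge\theta$ use (A) and $f(\delta)\ge1$. For $\delta<\theta$ use (B) and the monotonicity of $f$, since the shielding ray makes an angle of at most $\delta$ with $aa'$. Adding the edge $a'c$ of $YY_m$, we get
\[
d(a,c)\le tf(\delta)|aa'|+\ell
=\kappa t|ac|-\ell\,\bigl(t(\kappa\cos\beta-\mu\sin\beta)-1\bigr).
\]
The right side is at most $\kappa t|ac|$, because $\kappa\cos\beta-\mu\sin\beta\ge f(-\alpha)=1/t$.

\medskip
\noindent\textbf{Step 2: (A) holds for a pair $a,b$ with $|ab|=r$.}

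Let $W_1$ be the union of the cones with apex $a$ that lie entirely within angle $\theta$ of the ray $ab$. Define $W_2$ in the same way with $\psi$ in place of $\theta$. These are convex wedges, and $b\in W_1\subseteq W_2$.

Each bounding ray of $W_1$ makes an angle greater than $\theta-\alpha$ with $ab$, so $W_1$ has aperture greater than $2\theta-2\alpha$. The wedge of aperture $\omega$ that starts at such a ray and turns towards $b$ is a union of cones. It extends at most $\omega-(\theta-\alpha)=\psi$ beyond $ab$, so it lies in $W_2$. Since $\omega\ge\pi/2$, it follows that $W_2$ contains every arch on a bounding ray of $W_1$ or of $W_2$, on the side of $b$.

Let $W=W_2$ if $W_2$ contains a point of $\Pt\setminus\{a\}$ within distance $\rho r$ of $a$, and let $W=W_1$ otherwise. Let $c$ be a point of $\Pt\setminus\{a\}$ in $W$ nearest to $a$. As $W$ is a union of cones, we can take $c$ to be a Yao neighbor of $a$. Note that $|ac|\le r$.

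We claim that $\arr{ac}$ is good. Suppose that $a'\ne a$ and $\angle a'ac<\theta$. By~\eqref{eq:closer}, $a'$ is outside $W$, so a bounding ray $R$ of $W$ lies inside the angle $a'ac$. If $R$ does not shield $aa'$, then some $z\in\Pt$ lies in the arch of width $|aa'|$ on $R$, on the side of $W$. We know that $z\in W_2$, and $z\notin W$ because $|az|<|ac|$. Hence $W=W_1$, and the angle between $R$ and $az$ is between $2\theta-2\alpha$ and $\pi/2$. The arch has height at most $r\sin\alpha$, so $|az|\le\rho r$. This contradicts the choice $W=W_1$, and proves the claim.

For either choice of $W$, Lem.~\ref{lem:progress} gives $|cb|\le r-\kappa|ac|<r$. By Step 1 and the inductive hypothesis,
\[
d(a,b)\le \kappa t|ac|+t|cb|\le tr .
\]

\medskip
\noindent\textbf{Step 3: (B) holds for a pair $p,q$ with $|pq|=r$.}

Statement (A) is now available up to and including distance $r$. It implies (B) when $\varphi\ge\theta$, so assume $\varphi<\theta$. Choose coordinates in which $p$ is the origin, $q=(r\cos\varphi,r\sin\varphi)$, and the shielding ray $R$ points in the negative $x$-direction, as in Fig.~\ref{fig:arch}. Because $m$ is even, both horizontal directions are directions of grid rays. We must show that
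\begin{equation}
d(p,q)\le t(\kappa x_q+\mu y_q).
\label{eq:goal}
\end{equation}
Write $\arg z$ for the polar angle of $z$, put $p^*=(r,0)$, and consider the half-strip
\[
S=\{(x,y): x\ge0,\ 0<y\le y_q\}.
\]
The arch above $R$ is empty, so Lem.~\ref{lem:rhombus} gives the following.
\begin{itemize}
\item[$(*)$] If $z\in\Pt$ is within distance $r$ of both $p$ and $p^*$, and $0<y_z\le y_q+r\sin\alpha$, then $z\in S$.
\end{itemize}
Let $u$ be a point of $\Pt\cap S$ nearest to $p$, with ties broken in favor of Yao neighbors of $p$. Since $q\in S$, we have $|pu|\le r$.

We claim that if $\arg u<\theta$, then $\arr{pu}$ is a good edge of $Y_m$. Let $z$ be the Yao neighbor of $p$ in the cone containing $u$. Then $|pz|\le|pu|\le r$ and $0<\arg z<\arg u+\alpha<\pi/3$. Hence $|p^*z|\le r$, and
\[
y_z\le|pu|\sin(\arg u+\alpha)\le y_u+|pu|\sin\alpha\le y_q+r\sin\alpha .
\]
By $(*)$ we have $z\in S$, so the choice of $u$ forces $\arr{pu}\in Y_m$.

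Let $\arr{p'u}$ be its replacement, and suppose that $p'\neq p$ and $\angle p'pu<\theta$. Then $x_{p'}>0$, because $2\theta\le\pi/2$. Also $y_{p'}<y_u$, because $p'$ and $p$ lie in the same cone with apex $u$. But $p'\notin S$ by~\eqref{eq:closer}, so $y_{p'}<0$. Thus the positive $x$-axis is a grid ray inside the angle $p'pu$. By $(*)$, a point of $\Pt$ in the arch of width $|pp'|$ above this ray would lie in $S$, and it would be nearer to $p$ than $u$ is. So the ray shields $pp'$, which proves the claim.

It remains to get from $u$ to $q$.

\smallskip
\noindent\emph{Case 1: $x_u\le x_q$.} We have $d(p,u)\le t(\kappa x_u+\mu y_u)$. This follows from (A) and Lem.~\ref{lem:f} if $\arg u\ge\theta$, and from Step 1 and $\mu\ge\kappa$ if $\arg u<\theta$. If $u=q$, we are done. Otherwise $|uq|<r$ and $R$ shields $qu$, so the inductive hypothesis (B) gives
\[
d(u,q)\le t\bigl(\kappa(x_q-x_u)+\mu(y_q-y_u)\bigr).
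\]
The two bounds add up to~\eqref{eq:goal}.

\smallskip
\noindent\emph{Case 2: $x_u>x_q$.} Now $\arg u<\varphi<\theta$, so $d(p,u)\le\kappa tr$ by Step 1. The point $u$ lies in the axis-parallel rectangle with diagonal $qp^*$, so $|uq|\le|qp^*|=2r\sin(\varphi/2)<r$. By (A) and Lem.~\ref{lem:f},
\[
d(p,q)\le tr\bigl(\kappa+2\sin(\varphi/2)\bigr)\le trf(\varphi),
\]
which is~\eqref{eq:goal}. This completes the induction.
\end{proof}

Choosing $\theta$ gives the main result.

\begin{theorem}
\label{thm:main}
Let $m$ be even. Then $YY_m$ has stretch factor $74$ if $m\ge28$, $9.5$ if $m\ge36$, and $4.72$ if $m\ge48$. In particular, $YY_{6k}$ is an $11.67$-spanner for all $k\ge6$, and a $4.75$-spanner for all $k\ge8$.
\end{theorem}

\begin{proof}
Apply Thm.~\ref{thm:general} with $\theta$ as in the table below. For fixed $\theta$, the value $\rho$ decreases and $f(-\alpha)$ increases as $m$ grows, so these two need to be evaluated only at the smallest $m$ of each row. The bounds on $\psi$ follow from $\psi\le90^\circ+3\alpha/2-\theta$, except at $m=28$ and $m=48$, where we use $\psi=90^\circ+\alpha-\theta$.
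\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$m\ge$ & $\theta$ & $\kappa\approx$ & $\mu\approx$ & $\psi\le$ & $\rho\le$ & $\kappa+\rho\frac{1-\kappa^2}{2}\le$ & $\cos\psi\ge$ & $f(-\alpha)\ge$\\ \hline\hline
$28$ & $42^\circ$ & $0.28326$ & $1.17988$ & $66^\circ$ & $0.262$ & $0.404$ & $0.406$ & $0.0136$\\
$36$ & $40^\circ$ & $0.31596$ & $1.17918$ & $65^\circ$ & $0.201$ & $0.407$ & $0.422$ & $0.1063$\\
$48$ & $36.8^\circ$ & $0.36870$ & $1.17653$ & $64^\circ$ & $0.153$ & $0.435$ & $0.438$ & $0.2119$\\ \hline
\end{tabular}
\end{center}
In each row~\eqref{eq:cond} holds, and $1/f(-\alpha)$ is below the stated stretch factor.
\end{proof}

\section{Proofs of Lemmas from \S\ref{sec:basic}}
\label{sec:proofs}

\subsection{Proof of Lem.~\ref{lem:f}}
The half-angle formulas give
\[
f(\varphi)-\kappa-2\sin\frac\varphi2=2\sin\frac\varphi2\cdot g(\varphi),
\qquad
g(\varphi)=\mu\cos\frac\varphi2-\kappa\sin\frac\varphi2-1 .
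\]
The left side vanishes at $\theta$, so $g(\theta)=0$. Since $\kappa,\mu>0$, the function $g$ is decreasing, and hence nonnegative, on $[0,\theta]$. This proves the lower bound on $f$ there, and also $\mu=g(0)+1\ge1$. As $\mu>\kappa$, we have $f'>0$ on $[0,\pi/4]$. Finally, $f$ is concave on $[\theta,\pi/2]$, and its values at the endpoints are $1$ and $\mu$. \qed

\subsection{Proof of Lem.~\ref{lem:progress}}
Scale so that $|ab|=1$, and let $s=|ac|\le1$. By the Law of Cosines,
\[
(1-\kappa s)^2-|cb|^2=2s\Bigl(\cos\angle bac-\kappa-s\,\frac{1-\kappa^2}{2}\Bigr).
\]
In the first case the right side is nonnegative because $\cos\theta=1-(1-\kappa)^2/2=\kappa+(1-\kappa^2)/2$. In the second case it is nonnegative by~\eqref{eq:cond}. Since $1-\kappa s>0$, the lemma follows. \qed

\subsection{Proof of Lem.~\ref{lem:rhombus}}
Let $v=q-p^*=q^*-p=(x_q-r,y_q)$. From $|pz|\le r$ and $y_z>y_q$ we get $x_z<x_q$. So both $z-q$ and $v$ point up and to the left, and $(z-q)\cdot v\ge0$. Also $|v|^2=2q\cdot v$, because $|q-v|=|q|$. Therefore
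\begin{align*}
|zp^*|^2&=|zq|^2+2(z-q)\cdot v+|v|^2\ \ge\ |zq|^2,\\
|zp|^2&=|zq^*|^2+2(z-q)\cdot v\ \ge\ |zq^*|^2 .
\end{align*}
Both left sides are at most $r^2$. \qed

\section{Conclusions}
One induction with two statements proves the theorem of Bauer and Damian and extends it to all even $m\ge28$. Parity is essential in Step 3, where the path leaves $p$ along the direction opposite to the shielding ray; for odd $m$ the conclusion is false~\cite{JLZ}.

We have not optimized $\theta$ for individual values of $m$, and for $m=30,36,42$ the constants of~\cite{Damian} are smaller than those stated in Thm.~\ref{thm:main}. For large even $m$ the choice $\theta=\pi/6$ satisfies~\eqref{eq:cond}, since $\psi\to\pi/3$, $\rho\to0$ and $\kappa<1/2$. It gives stretch factor $1/\kappa+O(1/m)$, where $1/\kappa<2.08$. To our knowledge, it remains open whether $YY_m$ is a spanner for even $m$ from $8$ to $26$.

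\begin{thebibliography}{9}

\bibitem{BD}
M.~Bauer and M.~Damian.
An infinite class of Sparse-Yao spanners.
In \emph{Proc. 24th ACM-SIAM Symposium on Discrete Algorithms}, 2013. arXiv:1206.3628.

\bibitem{BGHI}
N.~Bonichon, C.~Gavoille, N.~Hanusse, and D.~Ilcinkas.
Connections between Theta-graphs, Delaunay triangulations, and orthogonal surfaces.
In \emph{Proc. WG 2010}, pages 266--278, 2010.

\bibitem{BDD}
P.~Bose, M.~Damian, K.~Dou\"{\i}eb, J.~O'Rourke, B.~Seamone, M.~Smid, and S.~Wuhrer.
$\pi/2$-angle Yao graphs are spanners. arXiv:1001.2913, 2010.

\bibitem{Damian}
M.~Damian.
Cone-based spanners of constant degree.
\emph{Computational Geometry: Theory and Applications}, 68, 2018.

\bibitem{DIW}
M.~Damian, J.~Iacono, and A.~Winslow.
Spanning properties of Theta-Theta-6.
\emph{Graphs and Combinatorics}, 2020. arXiv:1808.04744.

\bibitem{JLZ}
Y.~Jin, J.~Li, and W.~Zhan.
Odd Yao-Yao graphs are not spanners.
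In \emph{Proc. 34th International Symposium on Computational Geometry}, LIPIcs 99, pages 49:1--49:15, 2018.

\bibitem{LZ}
J.~Li and W.~Zhan.
Almost all even Yao-Yao graphs are spanners.
In \emph{Proc. 24th European Symposium on Algorithms}, article 62, 2016. arXiv:1604.05814.

\bibitem{LWWF}
X.-Y.~Li, P.-J.~Wan, Y.~Wang, and O.~Frieder.
Sparse power efficient topology for wireless networks.
In \emph{Proc. 35th Hawaii International Conference on System Sciences}, 2002.

\bibitem{Yao}
A.~C.-C.~Yao.
On constructing minimum spanning trees in $k$-dimensional spaces and related problems.
\emph{SIAM Journal on Computing}, 11(4):721--736, 1982.

\end{thebibliography}

\end{document}
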